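# Revenue Guarantees in Multi-Unit Auctions: Pay-as-Bid versus Uniform Pricing under Arbitrary Information

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller of many identical units can charge the winners their own bids or charge them all one price. Existing revenue comparisons of these rules fix a model of what the bidders know, and usually select an equilibrium. For a single unit, Bergemann, Brooks and Morris (2017) removed both assumptions by computing the lowest revenue of the first-price auction over all information structures and all equilibria. What is this *revenue guarantee* when several units are sold, and which pricing rule makes it larger?

We answer these questions for unit-demand bidders and every symmetric prior, with values that may be correlated and interdependent. Our first main result gives the guarantee in closed form for the pay-as-bid auction, for the uniform-price auction that charges the lowest winning bid, and for a family of rules between them. With two or more units, uniform pricing is strictly better unless the average losing value is deterministic. Our second main result shows that the pay-as-bid formula remains exact under flat multi-unit demand. There the ranking can reverse: with common values and fine units, uniform pricing may guarantee little more than the lowest possible value. The proofs resemble the two-stage method of Du, Tang, Wang and Zhang (2025), which first optimizes bid marginals and then correlates them.

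## 1 Introduction

Government bonds, emission permits and electricity are traded in sealed-bid auctions for identical units. Two pricing rules are common. In a *pay-as-bid* auction every accepted bid is charged at face value. In a *uniform-price* auction every accepted bid is charged the market-clearing price. Their relative revenue has been debated at least since Friedman (1960), and the known rankings depend on the information model and on the equilibrium played (Back and Zender, 1993; Milgrom and Weber, 2000; Ausubel et al., 2014).

A seller is rarely in a position to verify such assumptions. She may have a good estimate of the distribution of values, but little idea of what each bidder has learned about his own value or about his rivals. It is then natural to evaluate an auction by the least revenue that is consistent with equilibrium under *some* information structure.

Bergemann, Brooks and Morris (2017) computed this quantity for the single-unit first-price auction. They later showed that it is at least as large as the guarantee of the other standard single-unit formats (Bergemann, Brooks and Morris, 2019). To our knowledge, it has not been determined for either pricing rule when several units are sold. How much do the two rules guarantee, and does paying one's own bid remain the safer one?

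Our approach to these questions has a parallel in calibrated signaling. Du, Tang, Wang and Zhang (2025) design private signals for bidders who bid their signals in a second-price auction. They symmetrize the bidders, optimize the bid marginals, and correlate those marginals so that the top bids coincide. Our bidders are strategic, and our designer is an adversary who minimizes revenue. Even so, a similar decomposition identifies the worst case, and ties at the top are again its main feature.

### 1.1 Problem Formulation

There are $n$ risk-neutral bidders. Bidder $i$ can use up to $d$ units and values each of them at $v_i\in[0,1]$. The seller has $m=kd$ units, where $1\le k\le n-1$ is an integer. We write $\ell=n-k$, and call the case $d=1$ *unit demand*. The prior distribution of $(v_1,\dots,v_n)$ is *symmetric*, meaning invariant under permutations, and is otherwise arbitrary.

**Pricing rules.** Each bidder submits $d$ bids in $[0,1]$, and the $m$ highest bids win. Ties are broken by a priority order over the bidders, either fixed or drawn independently of everything else.

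- Under *pay-as-bid*, each winning bid pays its own amount.
- Under *uniform pricing*, each winning bid pays the lowest winning bid.
- For unit demand and $s\in\{1,\dots,k\}$, *rule $s$* charges each winner the smaller of his own bid and the $(k-s+1)$-th highest bid.

Thus under rule $s$ the $s$ lowest winners pay their own bids. Rule $k$ is pay-as-bid and rule $1$ is uniform pricing.

One could instead charge the highest *rejected* bid. That rule guarantees nothing, because it has the familiar equilibrium in which $k$ bidders bid $1$ and the others bid $0$.

**Seller's objective.** An *information structure* gives each bidder a private signal. The signals may have any joint distribution with the values that respects the prior. In particular, a bidder need not learn his own value.

**Definition 1.1 (Revenue guarantee).** The revenue guarantee of a pricing rule is the infimum of its expected revenue over all information structures and all Bayes–Nash equilibria, pure or mixed.

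**Additional notations.** Let $A$ be the average of the $\ell$ lowest values, and $B\ge A$ the average of the $k$ highest values. Let $\alpha:(0,1)\to[0,1]$ be the quantile function of $A$. For $\gamma\in(0,1)$ and nondecreasing $h:(0,1)\to[0,1]$, define

$$\beta_{\gamma,h}(q)=q^{\gamma-1}\int_0^q h(t)\,\mathrm d(t^{1-\gamma}),\qquad q\in(0,1]. \tag{1}$$

This is a weighted average of $h$ over $(0,q)$. It is locally absolutely continuous, and for almost every $q$,

$$q\,\beta_{\gamma,h}'(q)=(1-\gamma)\big(h(q)-\beta_{\gamma,h}(q)\big). \tag{2}$$

All of our guarantees are values of the function

$$\Psi(\gamma)=\int_0^1\beta_{\gamma,\alpha}(q)\,\mathrm dq=\frac{1-\gamma}{\gamma}\int_0^1\alpha(t)\,(t^{-\gamma}-1)\,\mathrm dt .$$

Throughout, $U,V,V_1,V_2,\dots$ are independent and uniform on $(0,1)$.

### 1.2 Main Results

#### 1.2.1 Unit demand

**Theorem 1.2 (Revenue guarantees with unit demand).** Let $d=1$, $s\in\{1,\dots,k\}$ and $\gamma=s/(s+\ell)$.

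1. In every equilibrium of rule $s$, under every information structure, the lowest winning bid stochastically dominates $\beta_{\gamma,\alpha}(U)$.
2. The revenue guarantee of rule $s$ is exactly $k\,\Psi(\gamma)$. It is approached by equilibria that allocate efficiently, and is attained by one if $A$ has no atoms.

For $k=1$ this is the theorem of Bergemann, Brooks and Morris (2017). For $k\ge2$ it ranks the pricing rules.

**Corollary 1.3 (Uniform pricing guarantees more).** Let $d=1$ and $k\ge2$, and suppose that $A$ is not almost surely constant. Then the guarantee of rule $s$ is strictly decreasing in $s$. In particular,

$$\underbrace{k\,\Psi\!\left(\tfrac1{n-k+1}\right)}_{\text{uniform price}}\;>\;\underbrace{k\,\Psi\!\left(\tfrac kn\right)}_{\text{pay-as-bid}} .$$

The intuition is as follows. A low price survives only if a bidder who does not know whether he is winning finds it costly to bid more. Under pay-as-bid, all $k$ winners bear this cost. Under uniform pricing, only the price-setter does. Pay-as-bid therefore supports lower prices.

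**Example 1.4 (A uniform common value).** Let all bidders share a value $v$ that is uniform on $[0,1]$. Then rule $s$ guarantees $\ell/(2s+4\ell)$ per unit. Take three bidders and two units, with roles assigned at random.

- Pay-as-bid guarantees $1/8$ per unit. In the worst case, two bidders observe $v$ and the third observes $vV^{3/2}$. Each bids a quarter of what he observes.
- Uniform pricing guarantees $1/6$ per unit. In the worst case, one bidder is told to bid $1$, a second observes $v$, and the third observes $vV^2$. The last two bid a third of what they observe.

A bidder who observes a number is not told his role. For general $n$ and $k$, the ratio of the two guarantees is $(k+2\ell)/(1+2\ell)$, which is unbounded.

#### 1.2.2 Multi-unit demand

When $d\ge2$, bidders can submit downward-sloping schedules and win part of their demand. This does not change the guarantee of pay-as-bid.

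**Theorem 1.5 (Pay-as-bid with multi-unit demand).** For every $d\ge1$, the revenue guarantee of pay-as-bid is exactly $m\,\Psi(k/n)$.

Uniform pricing behaves differently, because a bidder who raises the price now pays more on all of his other units.

**Theorem 1.6 (The ranking can reverse).** Suppose that the bidders share a common value that is not almost surely constant. Fix $n$ and $k$ with $k=1$ or $k<n/2$. For all sufficiently large $d$, the guarantee $G$ of uniform pricing satisfies

$$\alpha(0+)\;\le\;\frac Gm\;\le\;\Psi\!\left(\frac m{m+n-1}\right)\;<\;\Psi\!\left(\frac kn\right).$$

As $d\to\infty$, $G/m$ converges to $\alpha(0+)$, the lowest possible value.

The case $k=1$ is the auction without purchase limits.

**Scope.** Our lower bounds hold for asymmetric priors too, but we prove tightness only for symmetric ones. We do not treat strictly decreasing marginal values, or a purchase limit $d$ that does not divide the supply. For $d\ge2$, we determine the uniform-price guarantee only in the limit of Theorem 1.6.

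### 1.3 Our Techniques and Proof Overview

**Technical challenges and our high-level solutions.** The adversary chooses a joint distribution of values and bids, subject to incentive constraints for every recommended bid. With one unit, there is a single winning bid to control. With several units, the adversary also chooses how the winning bids are spread, and the best choice depends on the pricing rule.

We split the problem into two stages, which resemble those of Du et al. (2025). The first stage chooses the marginal distribution of a cutoff price. The second chooses the marginals of the losing bids and correlates all the bids. Once the cutoff is fixed, upward deviations in our construction depend only on those marginals. The correlation among the losers can therefore be chosen to deter downward deviations.

**Step 1 (Equilibrium as a constraint on the cutoff, see Section 2).** We use the uniform upward deviations of Bergemann, Brooks and Morris (2017). Summing them over the bidders gives one family of inequalities, in which the pricing rule appears only through $\gamma$.

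**Step 2 (Solving the optimal marginal, see Section 3).** These inequalities have a stochastically smallest solution. This step is their single-unit argument with a general exponent.

**Step 3 (Solving the correlation plan, see Section 4).** The inequalities are tight when $s$ winners submit the same bid and the other winners are far above them. We find marginals for the losers that make such a profile an equilibrium. To avoid ties between winners and losers, we spread out the atoms of $A$. This plays the role of the serrated bids of Du et al. (2025).

**Step 4 (Handling multi-unit demand, see Section 5).** With bid schedules, each additional unit has its own price threshold. A counting lemma replaces these thresholds by one randomized cutoff, to which Step 2 applies.

### 1.4 Additional Related Work

**Informationally robust auctions.** The closest work is Bergemann, Brooks and Morris (2017, 2019), discussed above. In their worst case, signals are independent and the highest signal determines the relevant value, as in the maximum game of Bulow and Klemperer (2002). We use that structure for Theorem 1.6. Our worst case for pay-as-bid instead gives $k$ bidders the same signal. S. Du (2018) and Brooks and Du (2021) design single-unit mechanisms with high guarantees, and Zhang (2026) studies first-price guarantees under a coarser equilibrium notion.

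**Comparing multi-unit formats.** Milgrom and Weber (2000) compare symmetric equilibria with unit demand and affiliated signals. Wilson (1979) and Back and Zender (1993) construct low-price equilibria of uniform-price auctions for a divisible good, and Kremer and Nyborg (2004) show that discreteness can remove this underpricing. In Theorem 1.6 the units are discrete, and low prices are sustained by uncertainty about the value. Ausubel et al. (2014) show that the revenue ranking is ambiguous in general. Burkett and Woodward (2020) analyze pricing at the lowest winning bid under private values. The two formats have also been compared by worst-case welfare (de Keijzer et al., 2013) and by the difficulty of learning to bid (Potfer and Perchet, 2025).

## 2 Equilibrium as a Constraint on the Cutoff

In this section, we relax the equilibrium conditions to a constraint on a single price.

**Definition 2.1 (Feasible cutoff).** A random variable $W\in[0,1]$, jointly distributed with the values, is *$\gamma$-feasible* if for all but countably many $b\in(0,1)$,

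$$\mathbb E\Big[\big((1-\gamma)A+\gamma W-b\big)\,\mathbf 1\{W<b\}\Big]\le0. \tag{3}$$

The *$b$-raise* is the deviation in which a bidder follows his strategy and then lifts each of his bids below $b$ to $b$. In equilibrium its expected gain is at most zero. We only use levels $b$ that are bid with probability zero, which excludes countably many.

**Proposition 2.2.** Let $d=1$. In every equilibrium of rule $s$, the lowest winning bid $W$ is $\frac{s}{s+\ell}$-feasible.

*Proof.* Fix the values, the bids and the priority order. We add up the gains of the $n$ bidders from their unilateral $b$-raises.

If $W>b$, no bidder's payoff changes. If $W<b$, there are three kinds of bidders.

- Each of the $\ell$ losers now wins and pays at most $b$. Their values sum to at least $\ell A$, so together they gain at least $\ell(A-b)$.
- Each of the $k-s$ highest winners pays the $(k-s+1)$-th highest bid. His own raise does not change that bid, so he gains zero.
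- Each of the other $s$ winners was paying his own bid, which is at least $W$. His payment rises by at most $b-W$.

The total gain is thus at least $\big(\ell(A-b)-s(b-W)\big)\mathbf 1\{W<b\}$. Its expectation is at most zero. Dividing by $s+\ell$ gives (3). ∎

## 3 Solving the Optimal Marginal

We next find the smallest distribution that a feasible cutoff can have.

**Proposition 3.1 (Optimal marginal).** If $W$ is $\gamma$-feasible, then its quantile function $Q$ satisfies $Q\ge\beta_{\gamma,\alpha}$ on $(0,1)$. Hence $\mathbb E[W]\ge\Psi(\gamma)$.

*Proof.* Define the convex function

$$\Phi(p)=(1-\gamma)\int_0^p\alpha+\gamma\int_0^pQ .$$

We first show that

$$\Phi(q)\le q\,Q(q)\qquad\text{for all }q\in(0,1). \tag{4}$$

Let $b$ satisfy (3), and put $p=\Pr[W<b]$. Then $\mathbb E[W\mathbf 1\{W<b\}]=\int_0^pQ$. Also $\mathbb E[A\mathbf 1\{W<b\}]\ge\int_0^p\alpha$, as for any event of probability $p$. So (3) gives $\Phi(p)\le bp$.

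Now fix $q$ and let $x=Q(q)$. If $x=1$, then (4) is immediate. Otherwise put $p_-=\Pr[W<x]$ and $p_+=\Pr[W\le x]$, so that $p_-\le q\le p_+$. Letting $b\downarrow x$ gives $\Phi(p_+)\le xp_+$. Letting $b\uparrow x$ gives $\Phi(p_-)\le xp_-$, which is trivial if $x=0$. Convexity of $\Phi$ now yields (4).

Write $\beta=\beta_{\gamma,\alpha}$. By (2), $(q\beta)'=(1-\gamma)\alpha+\gamma\beta$ almost everywhere, so

$$q\beta(q)=(1-\gamma)\int_0^q\alpha+\gamma\int_0^q\beta .$$

Let $D(q)=\int_0^q(Q-\beta)$. Subtracting the last identity from (4) gives

$$q\big(Q(q)-\beta(q)\big)\ge\gamma D(q). \tag{5}$$

Hence $q^{-\gamma}D(q)$ is nondecreasing. It tends to zero as $q\downarrow0$, because $|D(q)|\le q$. So $D\ge0$, and (5) gives $Q\ge\beta$. ∎

## 4 Solving the Correlation Plan

In this section, we construct equilibria that approach the optimal marginal.

Suppose first that all values almost surely equal one constant $c$. Then $\Psi\equiv c$, and under each of our rules it is an equilibrium to bid $c$ on every unit. We exclude this case from now on.

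### 4.1 Spreading the Atoms

The cutoff will be an increasing function of a uniform index $q$. The natural index is the quantile of $A$. If $A$ has an atom at its minimum, however, that choice makes winners tie with losers. A small perturbation avoids this.

**Lemma 4.1.** For every $\varepsilon\in(0,1)$, there are a uniform random variable $q$ on $(0,1)$ and a nondecreasing $h:(0,1)\to[0,1]$ such that:

1. $q$ is a function of $A$ and of independent noise;
2. $h(t)>h(0+)$ and $|h(t)-\alpha(t)|\le\varepsilon$ for all $t\in(0,1)$;
3. $\mathbb E[A\mid q]\le h(q)\le\mathbb E[B\mid q]$ almost surely.

If $A$ has no atoms, one can take $h=\alpha$.

*Proof.* Using independent noise, choose a uniform $R$ with $A=\alpha(R)$. If $A$ has no atoms, take $q=R$ and $h=\alpha$.

Suppose more generally that $A$ is not constant. With probability $1-\varepsilon$, let $q=R$. Otherwise draw $q$ from the density $1+(2R-1)(2q-1)$, which is a Farlie–Gumbel–Morgenstern coupling. Then $q$ is uniform, and

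$$h(q):=\mathbb E[A\mid q]=(1-\varepsilon)\alpha(q)+\varepsilon\Big(\mathbb E[A]+(2q-1)\int_0^1(2t-1)\alpha(t)\,\mathrm dt\Big).$$

The integral is positive, since $\alpha$ is nondecreasing and not constant. So $h$ is strictly increasing. The expression in large parentheses is a conditional mean of $A$, and hence lies in $[0,1]$. This gives item 2. Item 3 follows from $A\le B$.

Finally, suppose that $A$ equals a constant $c$. Then $\mathbb E[B]>c$, since otherwise all values would equal $c$. Let $q$ be independent of the values, and let $h(q)=c+q\min\{\varepsilon,\mathbb E[B]-c\}$. ∎

### 4.2 The Worst-Case Equilibrium

Let $d=1$ and $\gamma=s/(s+\ell)$. Take $q$ and $h$ from Lemma 4.1, and write $\beta=\beta_{\gamma,h}$ and $\beta(0)=h(0+)$. Item 2 of the lemma gives $\beta<h$ on $(0,1)$. By (2), $\beta$ is continuous and strictly increasing on $[0,1]$.

Choose a set of $k$ highest-value bidders, uniformly at random if there are several. Call $s$ of them, chosen uniformly, *tied*, and call the other $k-s$ *sure*. The remaining $\ell$ bidders are *losers*. The signals and bids are as follows.

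| Role | Signal | Bid |
|---|---|---|
| sure | the symbol $\top$ | $1$ |
| tied | $x=q$ | $\beta(x)$ |
| loser $i$ | $x=q\,V_i^{1/\gamma}$ | $\beta(x)$ |

Each bidder observes only his signal.

**Proposition 4.2.** These strategies form an equilibrium of rule $s$. The allocation is efficient, and every winner pays $\beta(q)$.

*Proof.* The losers almost surely bid below $\beta(q)$, which gives the second statement.

Put $\underline v(q)=\mathbb E[A\mid q]$ and $\overline v(q)=\mathbb E[B\mid q]$. The construction is symmetric in the bidders, so each bidder's role is independent of $q$. Given $q$, a loser has expected value $\underline v(q)$, and a tied or sure bidder has expected value $\overline v(q)$. The variables $V_i$ are independent of the values.

**Step 1: a winner would not lower his bid even if he knew $q$.** Suppose that a tied or sure bidder bids $\beta(y)$ with $y<q$. The other $k-1$ winners are above him. So he wins exactly when he beats all $\ell$ losers, which has probability $(y/q)^{\gamma\ell}$, and he then pays his own bid.

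By (1),

$$y^{1-\gamma}\big(\overline v(q)-\beta(y)\big)=\int_0^y\big(\overline v(q)-h(t)\big)\,\mathrm d(t^{1-\gamma}).$$

This is nonnegative and nondecreasing for $y\in[0,q]$, because $h(t)\le h(q)\le\overline v(q)$. Moreover $\gamma\ell=s(1-\gamma)\ge1-\gamma$. Therefore

$$\Big(\frac yq\Big)^{\gamma\ell}\big(\overline v(q)-\beta(y)\big)\le\Big(\frac yq\Big)^{1-\gamma}\big(\overline v(q)-\beta(y)\big)\le\overline v(q)-\beta(q). \tag{6}$$

The right-hand side is his equilibrium payoff, and it is nonnegative. A bid below $\beta(0)$ never wins.

**Step 2: sure bidders.** Given $q$, any bid of at least $\beta(q)$ wins and pays $\beta(q)$. Step 1 covers all lower bids. So bidding $1$ is optimal.

**Step 3: bidders with a numerical signal $x$.** Such a bidder faces $k-s$ bids of $1$, so he pays his own bid whenever he wins.

Given that he is not sure, he is tied with probability $\gamma$, and his signal is then uniform. With probability $1-\gamma$ he is a loser, and $(q,x)$ then has density $\gamma x^{\gamma-1}q^{-\gamma}$ on $\{x<q\}$. By Bayes' rule, his posterior has two parts:

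- with probability $x^{1-\gamma}$, he is tied and $q=x$;
- otherwise he is a loser, and $q$ is distributed on $(x,1)$ according to $\mathrm d(q^{1-\gamma})$.

His equilibrium payoff is thus $x^{1-\gamma}\big(\overline v(x)-\beta(x)\big)$.

Consider a bid $\beta(y)$ with $y\ge x$. It wins if he is tied, or if he is a loser and $q<y$. Using $\underline v\le h$ and then (1), its payoff is

$$\begin{aligned}
&x^{1-\gamma}\,\overline v(x)+\int_x^y\underline v(q)\,\mathrm d(q^{1-\gamma})-y^{1-\gamma}\beta(y)\\
&\qquad\le x^{1-\gamma}\,\overline v(x)+\int_x^yh(q)\,\mathrm d(q^{1-\gamma})-\int_0^yh(q)\,\mathrm d(q^{1-\gamma})\\
&\qquad=x^{1-\gamma}\big(\overline v(x)-\beta(x)\big).
\end{aligned}$$

A bid above $\beta(1)$ is worse than $\beta(1)$, which already wins almost surely. A bid below $\beta(x)$ can win only if he is tied, and Step 1 shows that it is unprofitable. ∎

*Proof of Theorem 1.2.* Item 1 follows from Propositions 2.2 and 3.1. Every winner pays at least the lowest winning bid, so expected revenue is at least $k\Psi(\gamma)$.

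Conversely, $|h-\alpha|\le\varepsilon$ implies $|\beta_{\gamma,h}-\beta_{\gamma,\alpha}|\le\varepsilon$. So Proposition 4.2 gives an efficient equilibrium with revenue at most $k\Psi(\gamma)+k\varepsilon$. If $A$ has no atoms, the choice $h=\alpha$ attains $k\Psi(\gamma)$. ∎

*Proof of Corollary 1.3.* By (1),

$$\Psi(\gamma)=\mathbb E\big[\alpha\big(UV^{1/(1-\gamma)}\big)\big]. \tag{7}$$

The argument of $\alpha$ is strictly decreasing in $\gamma$. Since $\alpha$ is not constant, some $t_0\in(0,1)$ satisfies $\alpha(t')<\alpha(t)$ whenever $t'<t_0<t$. For any two distinct values of $\gamma$, the two arguments lie on opposite sides of $t_0$ with positive probability. Hence $\Psi$ is strictly decreasing. Finally, $s/(s+\ell)$ is strictly increasing in $s$. ∎

## 5 Revenue Guarantees with Multi-Unit Demand

We now allow any $d\ge1$. A $b$-raise may win only part of a bidder's remaining demand, so we first count the units that it wins.

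### 5.1 Counting the Additional Units

Fix the values, the bids and the priority order, and let $b$ differ from every bid. We use the following notation:

- $a_i$ is the number of units that bidder $i$ wins;
- $c_i$ is the number of his bids above $b$;
- $N(b)=\big(m-\sum_jc_j\big)^+$ is the number of winning bids below $b$.

If $N(b)=0$, a $b$-raise does not change the outcome, and we put $x_i(b)=0$. If $N(b)\ge1$, bidder $i$'s $b$-raise wins him

$$x_i(b)=\min\{d,\;c_i+N(b)\}-a_i$$

additional units. Let $X(b)=\sum_ix_i(b)$.

**Lemma 5.1.** The function $X$ is nondecreasing. It equals $0$ for $b<0$ and $\ell d$ for $b>1$. Moreover,

$$X(b)\ge\ell\min\{N(b),d\}\qquad\text{and}\qquad\sum_ix_i(b)\,v_i\ge X(b)\,A .$$

*Proof.* Write $N=N(b)$. Both inequalities are trivial if $N=0$, which includes the case $b<0$. So let $N\ge1$.

All bids above $b$ win, so $c_i\le a_i\le\min\{d,c_i+N\}$. Hence $0\le x_i\le\min\{N,d\}$. Both $N$ and $c_i+N=m-\sum_{j\ne i}c_j$ are nondecreasing in $b$, which gives monotonicity.

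If $N\ge d$, then $X=nd-m=\ell d$. This includes the case $b>1$.

If $N<d$, put $r=d-N$. Then

$$X=nN-m+\sum_i\min\{r,c_i\}.$$

We claim that the last sum is at least $kr$. Let $j$ be the number of bidders with $c_i\ge r$. The claim is clear if $j\ge k$. Otherwise, these $j$ bidders hold at most $jd$ of the $kd-N$ bids above $b$. The other bidders hold at least $(k-j)d-N\ge(k-j)r$ of them, and their terms enter the sum in full. This proves the claim, and so $X\ge nN-kd+kr=\ell N$.

Finally, the weights $x_i/X$ are nonnegative, sum to one, and are each at most $1/\ell$. Any such weighted average of the values is at least $A$. ∎

### 5.2 Pay-as-Bid

*Proof of Theorem 1.5.* **Lower bound.** Fix an equilibrium. Given the values, bids and priority order, draw a cutoff $W\in[0,1]$ with

$$\Pr[W<b]=\frac{X(b)}{\ell d}$$

for every $b$ that differs from all bids. Lemma 5.1 shows that this defines a distribution. Write $\mathbb E_W$ for expectation over this draw.

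Since $N(b)\le m=kd$, the lemma also gives

$$\frac{N(b)}m\le\frac{\min\{N(b),d\}}d\le\Pr[W<b].$$

We integrate this inequality in two ways, with sums taken over the winning bids $w$:

$$\sum_w(b-w)^+=\int_0^bN\le m\,\mathbb E_W(b-W)^+,\qquad\sum_ww=\int_0^1(m-N)\ge m\,\mathbb E_W[W]. \tag{8}$$

By Lemma 5.1 and (8), the total gain from the $n$ unilateral $b$-raises is

$$\sum_ix_i(b)(v_i-b)-\sum_w(b-w)^+\;\ge\;d\;\mathbb E_W\Big[\big(\ell(A-b)-k(b-W)\big)\mathbf 1\{W<b\}\Big].$$

Its expectation is at most zero, so $W$ is $(k/n)$-feasible. Proposition 3.1 and the second part of (8) show that expected revenue is at least $m\Psi(k/n)$.

**Upper bound.** Use the signals of Section 4.2 with $s=k$, and let a bidder with signal $x$ bid $\beta(x)$ on all $d$ units. The rivals' bids then come in blocks of $d$ equal bids.

A bidder's $j$-th highest bid wins when it beats the $(m-j+1)$-th highest rival bid, and ties with that bid have probability zero. For every $j\le d$, that rival bid belongs to the $k$-th highest block. So the payoff of any schedule is the sum of the payoffs of its $d$ bids in the unit-demand auction.

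By Proposition 4.2, each of these payoffs is maximized at $\beta(x)$. The strategies therefore form an equilibrium, with revenue at most $m\Psi(k/n)+m\varepsilon$. ∎

### 5.3 Uniform Pricing

For Theorem 1.6, the adversary allocates $m-1$ units through bids of $1$, and lets the bidders compete only for the last unit. Each bidder's inframarginal units make him reluctant to raise the price.

**Proposition 5.2.** Suppose that the value is common and not almost surely constant. Let $\sigma_1,\dots,\sigma_n$ be nonnegative integers such that

$$\sum_i\sigma_i=m-1,\qquad(n-1)\sigma_i<m,\qquad\sigma_i+\sigma_j<d\quad(i\ne j).$$

Then the guarantee of uniform pricing is at most $m\,\Psi\big(m/(m+n-1)\big)$.

The proof is in Appendix A.

*Proof of Theorem 1.6.* For the first inequality, fix an equilibrium. Let $W$ be the price and $w_0$ its essential infimum, and suppose that $w_0<\alpha(0+)$. Take $b\in(w_0,\alpha(0+))$ that is bid with probability zero.

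If $W>b$, a $b$-raise changes nothing. The event $W<b$ has positive probability. On it, a $b$-raise leaves the price at most $b$, so bidder $i$ gains at least $x_i(b)(v_i-b)-a_i(b-W)$. By Lemma 5.1, the total gain on this event is at least

$$\ell\big(\alpha(0+)-b\big)-m(b-w_0).$$

This is positive when $b$ is close to $w_0$, a contradiction. Hence $W\ge\alpha(0+)$ almost surely.

For the second inequality, split $m-1$ as evenly as possible among the bidders, so that $\sigma_i<m/n+1$. Then $(n-1)\sigma_i<m$ for large $d$. If $k=1$, then $\sigma_i+\sigma_j\le m-1<d$. If $k<n/2$, then $\sigma_i+\sigma_j<2kd/n+2\le d$ for large $d$. So Proposition 5.2 applies.

Finally, $m/(m+n-1)\to1$ as $d\to\infty$. The third inequality follows because $\Psi$ is strictly decreasing. By (7) and bounded convergence, $\Psi(\gamma)\to\alpha(0+)$ as $\gamma\to1$. ∎

## Appendix A. Missing Proofs in Section 5

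*Proof of Proposition 5.2.* Let $\gamma=m/(m+n-1)$, and define

$$\kappa_i=1-(1-\gamma)(\sigma_i+1).$$

The assumptions give $\kappa_i>0$ and $\sum_i\kappa_i=1$. Take $q$ and $h$ from Lemma 4.1. Since $A=B=v$, we have $h(q)=\mathbb E[v\mid q]$. Write $\beta=\beta_{\gamma,h}$. As in Section 4.2, $\beta$ is continuous and strictly increasing on $[0,1]$, with $\beta<h$ on $(0,1)$ and $\beta(1)<1$.

**Step 1: the construction.** Draw independent signals $\xi_i$ with $\Pr[\xi_i\le t]=t^{\kappa_i}$. Their maximum is uniform. Set $q=\max_i\xi_i$, and draw $v$ from its conditional distribution given $q$. Bidder $i$ bids $1$ on $\sigma_i$ units and $\beta(\xi_i)$ on the other $d-\sigma_i$ units.

There are $m-1$ bids of $1$, so the price is $\beta(q)$. Expected revenue is at most $m\Psi(\gamma)+m\varepsilon$. It remains to check incentives.

**Step 2: reducing a schedule to one bid.** Fix bidder $i$ with signal $x$, and write $\sigma=\sigma_i$. The highest rival signal $Y$ has distribution function $F(y)=y^{1-\kappa_i}$, independently of $x$. Given all the signals, the expected value is $h(x\vee Y)$, where $\vee$ denotes the maximum.

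The rivals submit $m-1-\sigma$ bids of $1$. Because $\sigma_i+\sigma_j<d$, these are followed by at least $\sigma+1$ bids equal to $\beta(Y)$.

Consider any schedule, and let $z$ be its $(\sigma+1)$-th highest bid. If $z=1$, the price is $1$ and his payoff is at most zero. If $z<1$, then almost surely one of two cases occurs.

- If $z>\beta(Y)$, he wins exactly $\sigma+1$ units at price $z$.
- If $z<\beta(Y)$, the price is $\beta(Y)$ and he wins at most $\sigma$ units. He wins exactly $\sigma$ if his first $\sigma$ bids equal $1$.

In the second case each unit has expected surplus $h(x\vee Y)-\beta(Y)\ge0$. So it is optimal to set the first $\sigma$ bids to $1$. The payoff from $z=\beta(y)$ is then

$$\Pi(y)=(\sigma+1)\int_0^y\big(h(x\vee t)-\beta(y)\big)\,\mathrm dF(t)+\sigma\int_y^1\big(h(x\vee t)-\beta(t)\big)\,\mathrm dF(t).$$

A bid $z<\beta(0)$ yields $\Pi(0)\ge0$. A bid $z\in(\beta(1),1)$ yields less than $\Pi(1)$.

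**Step 3: optimizing that bid.** Since $1-\kappa_i=(1-\gamma)(\sigma+1)$, equation (2) gives

$$(\sigma+1)F\beta'=(h-\beta)F'$$

almost everywhere. The function $\Pi$ is absolutely continuous, and for almost every $y$,

$$\Pi'(y)=\big(h(x\vee y)-\beta(y)\big)F'(y)-(\sigma+1)F(y)\beta'(y)=\big(h(x\vee y)-h(y)\big)F'(y).$$

This is nonnegative for $y<x$ and zero for $y>x$. So $y=x$ is optimal, and the strategies form an equilibrium. Letting $\varepsilon\downarrow0$ completes the proof. ∎
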